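# Hydrodynamic fluctuations in the Kolmogorov flow: Linear regime at arbitrary Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal fluctuations of the linearized Kolmogorov flow are analyzed without truncating the Fourier series. The variance of the longest waves is obtained in integral form at every stable Reynolds number $R$, and the divergence of the velocity correlations at threshold is computed for every aspect ratio. For waves shorter than the forcing period, the correlations grow as $R^{2/3}$ with an explicit limiting covariance. In a square box the fundamental mode grows as $R^{5/3}$. A single formula joins these two laws and holds uniformly up to the instability. It shows that the three-mode theory errs by an unbounded factor in nearly square boxes. Finally, the static covariance of the compressible fluid is proved to consist of the incompressible one and of sound modes at equilibrium, with an explicit error bound.

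## I. INTRODUCTION

A sheared fluid develops long-range velocity correlations, which can be computed by adding a random stress to the Navier–Stokes equations [1]. The best understood case is uniform shear. There the theory of Lutsko and Dufty [2] gives a transverse correlation that grows as the power $2/3$ of the shear rate at small wave number, a prediction recently confirmed by simulation [3]. The effect of walls has also been studied [4]. These flows, however, have neither a vorticity gradient nor a linear instability.

The Kolmogorov flow has both. Bena, Malek Mansour and Baras [5] computed its static correlations to second order in $R$, and near the instability by retaining three Fourier modes. They found a simple pole at the critical Reynolds number $R_c$. Within these approximations, they also found that the nonequilibrium part of the velocity correlations is incompressible. A sequel [6] derived a stochastic amplitude equation from the same truncation. Neither approximation reaches large Reynolds numbers, where the flow remains stable if the box is short, square or nearly square.

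Without noise, much more is known. The stability problem was solved by continued fractions [7,8], whose fine properties were studied in [9]. The symmetrized form of the linearized operator underlies the estimates of inviscid damping and enhanced dissipation [10,11], and a half-line version of it appears in [12] for a model with horizontal dissipation. Shear flows driven by smooth random forces have been treated in the limit of weak dissipation [13]. Thermal noise is a different problem, because its strength increases with the wave number. As we shall see, the large scales are then fed by wave numbers of order $R^{1/3}$, which no fixed truncation contains.

The purpose of this article is to remove the truncation. Section II presents the model and recalls its stability theory. Section III treats the transverse fluctuations. Its main results are the exact critical amplitude (13) and the large Reynolds number laws (18) and (20). Section IV proves the bound (22), which carries the static results over to the compressible fluid. Conclusions are drawn in Sec. V.

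## II. KOLMOGOROV FLOW

An isothermal fluid with density $\rho_0$, sound speed $c_s$ and viscosities $\eta,\zeta$ fills a periodic box of aspect ratio $a_r=L_x/L_y$. An external force maintains the velocity $u_0\sin(2\pi y/L_y)\mathbf 1_x$. We measure lengths in units of $L_y/2\pi$ and velocities in units of $u_0$, and put

$$R=\frac1\nu=\frac{\rho_0u_0L_y}{2\pi\eta},\qquad M=\frac{u_0}{c_s},\qquad \kappa=\frac\zeta\eta,\qquad U=\sin y .$$

The Reynolds number of [5] is $2\pi R$. With $r=\delta\rho/(\rho_0M)$, the linearized equations are

$$\begin{aligned}\partial_tr&=-U\partial_xr-M^{-1}\nabla\cdot\mathbf v,\\ \partial_t\mathbf v&=-U\partial_x\mathbf v-U'v_y\mathbf 1_x-M^{-1}\nabla r+\nu\Delta\mathbf v+\kappa\nu\nabla(\nabla\cdot\mathbf v)+\mathbf F .\end{aligned}\tag{1}$$

The force $\mathbf F$ is white in time, with covariance $2\nu(k^2\delta_{ij}+\kappa k_ik_j)$ in each Fourier mode. The fields are thus normalized so that every Fourier component of $r$, $v_x$ and $v_y$ has unit variance at equilibrium.

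Different streamwise wave numbers decouple. We fix one of them, $\alpha>0$; the smallest is $1/a_r$. For the mode $e^{i(\alpha x+ny)}$ we write

$$k_n^2=\alpha^2+n^2,\qquad p_n=1-k_n^{-2}.$$

Until Sec. IV the fluid is incompressible. Its vorticity then obeys

$$\dot\omega_n=-\nu k_n^2\omega_n+\frac\alpha2\,(p_{n+1}\omega_{n+1}-p_{n-1}\omega_{n-1})+\sqrt{2\nu}\,k_n^2\,\xi_n ,\tag{2}$$

where the $\xi_n$ are independent unit complex white noises. The static transverse velocity correlation is $E_n=\langle|\omega_n|^2\rangle/k_n^2$. It equals 1 at equilibrium.

For $n\ne0$ we have $p_n>0$. In the variables $f_n=\sqrt{p_n}\,\omega_n$, the half-chain $n\ge1$ with $\omega_0$ suppressed has the drift $L_+=-\nu K^2+A$. Here $K=\mathrm{diag}(k_n)$, and $A$ is bounded and antisymmetric, with $A_{n,n+1}=\frac\alpha2\sqrt{p_np_{n+1}}$. Hence $s-L_+$ is invertible for $\mathrm{Re}\,s>-\nu k_1^2$, and the recurrence

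$$u_{n-1}-u_{n+1}=2b_nu_n\quad(n\ge1),\qquad u_0=1,\qquad b_n=\frac{s+\nu k_n^2}{\alpha p_n}\tag{3}$$

has exactly one square summable solution, $u_n=\frac\alpha2\sqrt{p_1p_n}\,[(s-L_+)^{-1}]_{1n}$.

Let $\mathrm{Re}\,s\ge0$ and $\gamma_n=\mathrm{Re}\,b_n$, and define the flux $j_n=\mathrm{Re}(\bar u_nu_{n+1})$. Equation (3) gives

$$j_{n-1}-j_n=2\gamma_n|u_n|^2 .\tag{4}$$

Since $u$ cannot vanish on a whole tail, $j_n$ is positive and decreases to zero. The ratios $z_n=u_n/u_{n-1}$ therefore have positive real parts, and

$$z_n=\frac1{2b_n+z_{n+1}},\qquad |z_n|\le\frac1{2\gamma_n}.\tag{5}$$

We write $z=z_1$. Iterating (5) for two sets of coefficients yields

$$z-z'=2\sum_{n\ge1}(-1)^nu_nu_n'\,(b_n-b_n').\tag{6}$$

Substitution in (2) shows that the row $n=0$ of the full resolvent is $G_{0n}=u_n/D$ and $G_{0,-n}=(-1)^nu_n/D$ for $n\ge0$, where

$$D(s)=s+\nu\alpha^2+\alpha p_0\,z(s).\tag{7}$$

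The drift of (2) generates an analytic semigroup and has compact resolvent. It is exponentially stable exactly when $D$ has no zero with $\mathrm{Re}\,s\ge0$. For $\alpha\ge1$ this always holds, since $\mathrm{Re}\,D>0$.

For $\alpha<1$ we recall the classical argument [7,8]. Put $t=s+\nu\alpha^2$. If $s$ is not real, (5) gives $|\arg z|\le|\arg b_1|<|\arg t|$, so $D\neq0$. For real $s\geq 0$ we have $D=z\,(t/z-\alpha|p_0|)$, with

$$\frac tz=2tb_1+\cfrac1{2b_2/t+\cfrac1{2tb_3+\cdots}} .\tag{8}$$

As $s$ increases, or as $\nu$ increases at $s=0$, the entries $tb_n$ increase and the entries $b_n/t$ do not. So $t/z$ has a positive derivative in both cases. Moreover $D(0)>0$ for large $\nu$, while $z(0)\to1$ as $\nu\to0$ by (15) below.

There is thus a unique threshold $\nu_c=1/R_c$, and the flow is stable for $\nu>\nu_c$. At threshold the only zero of $D$ with $\mathrm{Re}\,s\ge0$ is $s=0$, and $D_s=\partial_sD$ and $D_\nu=\partial_\nu D$ are positive there. From (5),

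$$\nu_c^2\le\frac{1-\alpha^2}{2(1+\alpha^2)^2},\tag{9}$$

and the right side is the three-mode value. For $\alpha\ge1$ we set $\nu_c=1-\alpha^2$ by convention, so that the stable domain is always $\nu>\nu_c$.

## III. HYDRODYNAMIC FLUCTUATIONS

From now on $s=i\lambda$ with $\lambda$ real, and $u_{-n}=u_n$. The notation $a\sim b$ means $a/b\to1$.

**The longest waves.** By the form of $G_{0n}$,

$$\langle|\omega_0|^2\rangle=\int\frac{d\lambda}{2\pi}\,\frac{2\nu\sum_{n\in\mathbb Z}k_n^4|u_n|^2}{|D(i\lambda)|^2}.\tag{10}$$

For $m\ge0$ we introduce

$$T_m(\lambda)=\sum_{n>m}(k_n^2-1)\frac{j_{n-1}-j_n}{j_m}=k_{m+1}^2-1+\sum_{n>m}(2n+1)\frac{j_n}{j_m}.\tag{11}$$

This is the mean of $k^2-1$ at the place where the flux is absorbed. It will play the role of a frequency dependent temperature of the modes beyond $m$.

By (4), the numerator in (10) equals $2\nu\alpha^4+2\alpha T_0\,\mathrm{Re}\,z$. This can be written as $2\alpha^2\,\mathrm{Re}\,D+2\alpha\Phi$, with $\Phi=(T_0+1-\alpha^2)\,\mathrm{Re}\,z$. The real part of a diagonal resolvent element integrates to $\pi$, so that

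$$\int\mathrm{Re}\,\frac1D\,d\lambda=\pi,\qquad \int\mathrm{Re}\,z\,d\lambda=\frac{\pi\alpha p_1}2 .$$

We obtain, in the whole stable domain,

$$E_0=1+\frac1{\pi\alpha}\int\frac{\Phi(\lambda)}{|D(i\lambda)|^2}\,d\lambda,\qquad \Phi=\sum_{n\ge0}(2n+1)j_n .\tag{12}$$

In particular, the flow always enhances these modes. For small $R$, (12) gives $E_0-1\sim R^2/[2(1+\alpha^2)(1+2\alpha^2)]$, which is Eq. (36) of [5].

**The threshold.** For every $\alpha<1$ and every $n$,

$$\mathcal A_n\equiv\lim_{R\uparrow R_c}\Big(1-\frac R{R_c}\Big)E_n=\frac{u_n^2}{p_n^2k_n^2}\;\frac{\sum_m k_m^4u_m^2}{\big[\sum_m(-1)^mu_m^2/p_m\big]\big[\sum_m(-1)^mk_m^2u_m^2/p_m\big]} .\tag{13}$$

The sums run over $\mathbb Z$, and $u$ is evaluated at $s=0$, $\nu=\nu_c$.

To see this, note that the numerator of (10) is continuous and bounded near $\nu_c$, because $K^2(i\lambda-L_+)^{-1}$ is. Outside any neighborhood of $\lambda=0$, the ratio $|D/\lambda|$ is bounded below. Near $\lambda=0$ we have $|D|^2\sim D_\nu^2(\nu-\nu_c)^2+D_s^2\lambda^2$. Therefore

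$$\langle|\omega_0|^2\rangle\sim\frac{\nu_c\sum_mk_m^4u_m^2}{D_sD_\nu(\nu-\nu_c)} .$$

By (6), $D_s/p_0$ and $D_\nu/p_0$ are the two brackets in (13), which proves the case $n=0$. For $n\neq0$, $\omega_n$ is the sum of a half-chain solution, whose variance stays bounded, and of the response to $\omega_0$. That response has the bounded transfer function $\pm p_0u_n(i\lambda)/p_n$. Since the spectrum of $\omega_0$ concentrates at $\lambda=0$, (13) follows.

Discarding the modes $|m|\ge2$ throughout gives $\mathcal A_1=1/[4(1+2\alpha^2)]$, the amplitude in Eq. (38) of [5].

**The small scales.** To reach large $R$ we need two estimates. In both, $\nu\le1$ and $\alpha$ lies in a compact subset of $(0,\infty)$. Constants $C$ do not depend on $\nu$, $\lambda$ or $\alpha$. We put $g_n=\nu n^2/\alpha\le\gamma_n$.

The first estimate holds at all frequencies. Since $2j_n\le|u_n|^2+|u_{n+1}|^2$, (4) gives

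$$j_{n-1}-j_{n+1}\ge4g_nj_n\ge4g_nj_{n+1}.$$

Multiplying these inequalities, and then using (11), we find

$$\frac{j_n}{j_m}\le\frac1{1+\nu n^3/C}\quad(n\ge2m+2),\qquad T_m(\lambda)\le C_m\nu^{-2/3}.\tag{14}$$

The second is a discrete WKB estimate. Put $c=\lambda/\alpha$ and $\mu_n=\sqrt{1+b_n^2}-b_n$. For each $c_*<1$ there is an $N$ such that, for $|c|\le c_*$ and small $\nu$,

$$\Big|\frac{z_n}{\mu_n}-1\Big|\le C\Big(\frac{|\lambda|}{n^2}+\nu^{1/3}\Big),\qquad n\ge N .\tag{15}$$

If $c_*$ is small enough, one may take $N=1$.

To prove (15), choose $c'\in(c_*,1)$ and $N$ with $|\mathrm{Im}\,b_n|\le c'$ for $n\ge N$, and let $\sigma=\sqrt{1-c'^2}$. On the half-strip $\mathrm{Re}\,b\ge0$, $|\mathrm{Im}\,b|\le c'$, the function $\mu=\sqrt{1+b^2}-b$ satisfies $1/\mu-\mu=2b$ and

$$\mathrm{Re}\,\frac1\mu\ge\sigma,\qquad|\mu|\le\frac1{1+\mathrm{Re}\,b},\qquad\Big|\frac{d\mu}{db}\Big|\le\frac{|\mu|}\sigma .$$

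For $e_n=u_{n+1}-\mu_nu_n$, the recurrence (3) gives

$$u_{n-1}=u_n/\mu_n+e_n,\qquad e_n=(\mu_{n+1}-\mu_n)u_n-\mu_{n+1}e_{n+1}.$$

Let $Y_n=\max_{m\ge n}|u_m|$. We iterate the second relation and use $|b_{m+1}-b_m|\le C(|\lambda|m^{-3}+\nu m)$:

$$|e_n|\le CY_n\sum_{m\ge n}\big(|\lambda|m^{-3}+\nu m\big)\prod_{i=n}^m\frac1{1+g_i}.$$

The terms $\nu m$ with $m\le\nu^{-1/3}$ sum to $O(\nu^{1/3})$. For the others $\nu m\le\alpha\nu^{1/3}g_m$, and $\sum_m g_m\prod_{i=n}^m(1+g_i)^{-1}\le1$ by telescoping. Hence

$$|e_n|\le\epsilon_nY_n,\qquad \epsilon_n=C\big(|\lambda|n^{-2}+\nu^{1/3}\big).$$

Take $N$ large, or $c_*$ small, and $\nu$ small, so that $\epsilon_N\le\sigma/2$. If the maximum $Y_n$ is attained at $m$, the first relation and the monotonicity of the flux give

$$\tfrac12\sigma Y_n^2\le j_{m-1}\le j_{n-1}\le|u_{n-1}|\,Y_n .$$

Thus $|z_n/\mu_n-1|=|e_n/u_{n-1}|\le2\epsilon_n/\sigma$, which is (15).

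It follows that, for fixed $n$, $|c|\le c_*$ and small $\nu$, the ratio $z_n$ stays in a compact subset of the open right half-plane. For large fixed $n$ this comes from (15), and (5) carries it down to smaller $n$.

Now (4) can be written $j_{n-1}/j_n=1+2\gamma_n/\mathrm{Re}\,z_{n+1}$. Each fixed factor is $1+O(\nu)$. For $1\ll n=O(\nu^{-1/3})$ we have $\gamma_n\sim\nu n^2/\alpha$ and, by (15), $\mathrm{Re}\,z_{n+1}\to\sqrt{1-c^2}$. Consequently, for fixed $m$,

$$\frac{j_n}{j_m}\to\exp\Big(-\frac{2x^3}{3\alpha\sqrt{1-c^2}}\Big)\qquad\text{as }\nu\to0,\quad\nu^{1/3}n\to x .\tag{16}$$

By (14), dominated convergence applies to the second sum in (11). Integrating (16) against $2x\,dx$ gives

$$\nu^{2/3}T_m(\lambda)\to\tau\,\alpha^{2/3}(1-c^2)^{1/3},\qquad \tau=\Gamma(5/3)\,(3/2)^{2/3}\approx1.183 ,\tag{17}$$

uniformly in $\alpha$ and in $|c|\le c_*$.

**Large Reynolds numbers.** Fix $\alpha\ge1$, omitting the index $n=0$ if $\alpha=1$. The variables $f_n$ are then defined on the whole chain. Their drift is $L=-\nu K^2-i\alpha H$, where

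$$H=P^{1/2}(\sin y)P^{1/2},\qquad P=\mathrm{diag}(p_n),$$

is the self-adjoint operator familiar from the deterministic theory [10,11]. Our result is that, for fixed $n,n',t$,

$$\lim_{R\to\infty}R^{-2/3}\langle f_n(t)\bar f_{n'}(0)\rangle=\tau\alpha^{2/3}\big[e^{-i\alpha Ht}(1-H^2)^{1/3}\big]_{nn'} .\tag{18}$$

By polarization it suffices to consider $\sum\phi_nf_n$, with $\phi$ a row vector supported in $|n|\le m$, $m\ge1$. Put

$$\ell=\phi\,(i\lambda-L)^{-1}P^{1/2},\qquad a_n=2\nu k_n^2|\ell_n|^2/p_n,\qquad a=\sum_na_n .$$

The noise acting on $f_n$ has intensity $2\nu k_n^2(k_n^2-1)$. The required spectral density is therefore $S=\sum_n(k_n^2-1)a_n$.

Since $L+L^*=-2\nu K^2$, the positive measure $a\,d\lambda/2\pi$ has Fourier transform $\phi\, e^{tL}\phi^*$ for $t\ge0$. As $\nu\to0$, $e^{tL}$ converges strongly to $e^{-i\alpha Ht}$. So this measure converges weakly to the spectral measure of $-\alpha H$ associated with $\phi$.

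For $n\ge m$, $\ell_n$ is proportional to $u_n$, and $\ell_{-n}$ to $(-1)^nu_n$. With $a_{\rm out}=\sum_{|n|>m}a_n$, (4) and (11) give

$$S=T_m\,a_{\rm out}+\sum_{|n|\le m}(k_n^2-1)a_n,\qquad a_{\rm out}=\alpha\,\mathrm{Re}\,z_{m+1}\big(|\ell_m|^2+|\ell_{-m}|^2\big).$$

The finite sum in $S$ has a bounded integral and is negligible. We split the remaining term into two frequency ranges.

For $|c|\le c_*$, $z_{m+1}$ lies in a compact subset of the right half-plane. Solving the recurrence for $\ell$ inward from $\pm m$ then gives $|\ell_n|^2\le C(a_{\rm out}+\|\phi\|^2)$ for $|n|\le m$. Hence $a-a_{\rm out}\le C\nu(a+\|\phi\|^2)$, and (17) gives the desired limit on this range.

For $|c|>c_*$, (14) bounds $\nu^{2/3}T_ma_{\rm out}$ by $Ca$. The limiting mass of this range tends to zero as $c_*\to1$. Indeed $\|Hf\|<\|f\|$ for $f\ne0$, so $\|H\|\le1$ and $\pm1$ are not eigenvalues. This proves (18).

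The static correlation is therefore

$$E_n\sim\frac{\tau\,(\alpha R)^{2/3}}{k_n^2-1}\,W_n,\qquad W_n=\big[(1-H^2)^{1/3}\big]_{nn}.\tag{19}$$

Since $(H^2)_{nn}=p_n(p_{n-1}+p_{n+1})/4<1/2$, the weight $W_n$ lies between $1/2$ and 1. For large $k_n$ it tends to the average of $|\cos y|^{2/3}$. In that limit (19) becomes the uniform shear law of [2,3], averaged over the local shear rate. At finite $k_n$ the vorticity gradient changes the weight and replaces $k_n^2$ by $k_n^2-1$.

**Nearly square boxes.** The denominator of (19) vanishes for the fundamental mode of the square box. The following law resolves this singularity. If $R\to\infty$ and $\alpha\to1$ in any manner within the stable domain, then

$$\boxed{\,E_0\sim\frac{\tau R^{2/3}}{\nu-\nu_c(\alpha)}\,}\tag{20}$$

where $\nu_c\sim1-\alpha^2$ for $\alpha\neq1$. No lower bound on the distance to threshold is needed. For the square box, $E_0\sim\tau R^{5/3}$.

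The proof starts from (15), which gives $z=1+O(|\lambda|+\nu^{1/3})$ for small $\lambda$. For $\alpha\uparrow1$, (9) shows that $\nu_c\to0$, and the threshold condition $\nu_c\alpha=|p_0|z(0)$ gives $\nu_c\sim|p_0|\sim1-\alpha^2$. Stability thus forces $p_0\ge-2\nu$ eventually. By passing to subsequences we may assume either (a) $|p_0|\le2\nu$, or (b) $p_0>2\nu$.

We first show that $d\equiv D(0)\sim\nu-\nu_c$. For $p_0\ge0$ this is immediate from (7). For $p_0<0$, (4) and (6) give, at $s=0$,

$$\nu\,\partial_\nu z=\sum_{n\ge1}(-1)^n(j_{n-1}-j_n).$$

On the range $\varepsilon\le\nu^{1/3}n\le1/\varepsilon$, the ratio $z_{n+1}^2\gamma_{n+1}/\gamma_n$ of successive magnitudes tends uniformly to 1. By (16), the total magnitude of the other terms is small with $\varepsilon$. Pairing neighbors shows that $\nu\,\partial_\nu z\to0$. Hence $\partial_\nu D(0)\to1$ uniformly between $\nu_c$ and $\nu$, and $d\sim\nu-\nu_c$.

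Next fix a small $\lambda_0$ and let $|\lambda|\le\lambda_0$. We have

$$D(i\lambda)-d-i\lambda=\alpha p_0\,[z(i\lambda)-z(0)] .$$

In case (b) this is $O(\lambda_0+\nu^{1/3})\,d$. In case (a), (6) bounds it by $C|\lambda|\,\nu\sum_{n\ge1}|u_n(i\lambda)u_n(0)|$. This is $o(|\lambda|)$ because

$$\nu\sum_{n\ge1}|u_n|^2\le C\sum_{n\ge1}\frac{j_{n-1}-j_n}{n^2}\to0 ;$$

each difference is $O(\nu)$ and their sum is bounded. In both cases, up to factors $1+O(\lambda_0)+o(1)$, $|D|^2$ equals $d^2+\lambda^2$ and, by (17), $\Phi$ equals $\tau\nu^{-2/3}$. Since $d\to0$, this range contributes $\tau\nu^{-2/3}/d$ to (12), up to the same factor.

It remains to bound the range $|\lambda|>\lambda_0$, where $\Phi\le C\nu^{-2/3}\mathrm{Re}\,z$ by (14).

In case (a) we use $|D|\ge|\lambda|-\alpha|p_0z|$. For $|\lambda|\le1/2$, $z$ is bounded and so $p_0z\to0$. For $|\lambda|\ge1/2$, (5) gives $\alpha|p_0z|\le\alpha^2p_1/k_1^2\to1/4$. Thus $|D|$ is bounded below. As $\mathrm{Re}\,z$ has a bounded integral, the contribution is $O(\nu^{-2/3})=o(\nu^{-2/3}/d)$.

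In case (b) the integrand is at most $C\nu^{-2/3}d^{-1}\,\mathrm{Re}(1/D)$. The positive function $\mathrm{Re}(1/D)$ has total integral $\pi$. On $|\lambda|\le\lambda_0$ we have $\mathrm{Re}\,D=d\,[1+O(\lambda_0)+o(1)]$, so this interval already carries $\pi+O(\lambda_0)+o(1)$. The contribution of $|\lambda|>\lambda_0$ is therefore $[O(\lambda_0)+o(1)]\,\nu^{-2/3}/d$.

Letting $\lambda_0\to0$ completes the proof of (20).

Because (20) is uniform, we may let $R\uparrow R_c$ first. Together with the ratio $\mathcal A_1/\mathcal A_0\sim2\nu_c^2$ given by (13), this yields, as $\alpha\uparrow1$,

$$\mathcal A_0\sim\tau\,(1-\alpha^2)^{-5/3},\qquad\mathcal A_1\sim2\tau\,(1-\alpha^2)^{1/3}.\tag{21}$$

The three-mode theory gives instead $\mathcal A_0\sim1/[3(1-\alpha^2)]$ and $\mathcal A_1\to1/12$. It underestimates the first amplitude and overestimates the second, each by an unbounded factor.

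## IV. VALIDITY OF THE INCOMPRESSIBILITY ASSUMPTION

Imposing incompressibility removes the longitudinal fluctuations required by equipartition [14,5]. We now show that, for static correlations at small Mach number, this is its only effect.

Let $(\cdot,\cdot)$ be the normalized $L^2$ product in $y$, and $\Pi$ the projection on solenoidal fields. Assume $\nu>\nu_c$. Let $C_0$ be the velocity covariance operator of the incompressible fluid, and put $\Theta=1+\|C_0\|$. For a test field $\phi=(r,\mathbf v)$, write $\mathbf w=\Pi\mathbf v$ and $\mathbf q=\mathbf v-\mathbf w$, and define

$$Q_0(\phi)=(\mathbf w,C_0\mathbf w)+\|r\|^2+\|\mathbf q\|^2 .$$

Suppose that $\alpha$, $1/\alpha$, $\nu$ and $\kappa$ are at most $B$. In this section, constants depend only on $B$. If $\delta=MR\Theta$ is below a constant, then the system (1) is exponentially stable at wave number $\alpha$. Moreover, the stationary variance $V(\phi)$ of its solution tested against $\phi\neq0$ satisfies

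$$\Big|\frac{V(\phi)}{Q_0(\phi)}-1\Big|\le C\,MR\Theta .\tag{22}$$

For purely transverse $\phi$ the bound improves to $CM^2R^2\Theta$.

To prove this, let $(r,\mathbf v)$ now denote the solution of the adjoint equations with smooth initial value $\phi$:

$$\begin{aligned}\dot r&=i\alpha Ur+M^{-1}\nabla\cdot\mathbf q,\\ \dot{\mathbf w}&=\nu\Delta\mathbf w+\Pi\mathcal B\mathbf v,\\ \dot{\mathbf q}&=M^{-1}\nabla r+\nu(1+\kappa)\Delta\mathbf q+(1-\Pi)\mathcal B\mathbf v .\end{aligned}$$

Here $\mathcal B\mathbf v=i\alpha U\mathbf v-U'v_x\mathbf 1_y$ is bounded on $L^2$ and on $H^1$. Once stability is known, the variance is

$$V=\int_0^\infty\mathcal D\,dt,\qquad\mathcal D=2\nu\|\nabla\mathbf w\|^2+2\nu(1+\kappa)\|\nabla\mathbf q\|^2 .$$

The same formula, with $r$ and $\mathbf q$ suppressed, defines $(\mathbf w,C_0\mathbf w)$.

We need two properties of $C_0$:

$$\|\mathbf w\|^2\le CR\,(\mathbf w,C_0\mathbf w),\qquad\nu\|K(C_0-1)\|\le C\Theta .\tag{23}$$

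The first follows by integrating the incompressible energy balance $\frac d{dt}\|\mathbf w\|^2=-2\nu\|\nabla\mathbf w\|^2-2\,\mathrm{Re}(w_y,U'w_x)$. This balance also shows that $C_0$ is bounded. For the second, the Lyapunov equation reads $\nu[K^2(C_0-1)+(C_0-1)K^2]=Z$, where $Z=\Pi\mathcal B^*C_0+C_0\Pi\mathcal B$ has norm at most $C\Theta$. Thus

$$\nu(C_0-1)=\int_0^\infty e^{-tK^2}Ze^{-tK^2}dt ,$$

and it suffices to use $\|Ke^{-tK^2}\|\le t^{-1/2}$ and $\|e^{-tK^2}\|\le e^{-\alpha^2t}$.

With $\mathcal N=\mathcal B^*C_0+\mathcal B$, differentiation gives

$$\dot Q_0=-\mathcal D+2\,\mathrm{Re}(\mathcal N\mathbf w,\mathbf q)-2\,\mathrm{Re}(q_y,U'q_x).$$

The last two terms oscillate at acoustic frequencies, and we remove them by correcting $Q_0$. The devices used are classical: integration by parts in fast time [15], the energy of sound in a moving medium [16], and a compensating function for the density [17].

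Put $\mathbf h=\nabla\Delta^{-1}r$ and $\mathcal E=M\|r\|\,\|\nabla\mathbf v\|$. Then $\|K\mathbf h\|=\|r\|$ and $M\dot{\mathbf h}=\mathbf q+M\nabla\Delta^{-1}(i\alpha Ur)$, and we find

$$M\frac d{dt}\mathrm{Re}(\mathcal N\mathbf w,\mathbf h)=\mathrm{Re}(\mathcal N\mathbf w,\mathbf q)+O(\Theta\mathcal E),\tag{24}$$

$$M\frac d{dt}\mathrm{Re}(Ur,q_x)=-\mathrm{Re}(q_y,U'q_x)+O(\mathcal E),\tag{25}$$

$$M\frac d{dt}\mathrm{Re}(\mathbf h,\mathbf q)=\|\mathbf q\|^2-\|r\|^2+O(\mathcal E).\tag{26}$$

In (24) the only unbounded term is $\nu(\Delta\mathbf w,\mathcal N^*\mathbf h)$, which (23) bounds by $C\Theta\|\nabla\mathbf w\|\,\|r\|$. In (25) we use $\mathrm{Re}(Ur,i\alpha r)=0$. Writing $\mathbf q=\nabla\chi$ and integrating by parts gives $\mathrm{Re}(U\Delta\chi,i\alpha\chi)=-\mathrm{Re}(q_y,U'q_x)$. The viscous term there is of first order, since $\Delta q_x=i\alpha\nabla\cdot\mathbf q$. In (26) we use $(\mathbf h,\nabla r)=-\|r\|^2$ and $(\mathbf h,\Delta\mathbf q)=-(r,\nabla\cdot\mathbf q)$.

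The corrected form

$$Q=Q_0-2M\,\mathrm{Re}(\mathcal N\mathbf w,\mathbf h)-2M\,\mathrm{Re}(Ur,q_x)$$

therefore satisfies

$$\dot Q=-\mathcal D+O(\Theta\mathcal E),\qquad|Q-Q_0|\le C\delta\, Q_0 .\tag{27}$$

The second bound uses (23) and $\|C_0\mathbf w\|^2\le\Theta(\mathbf w,C_0\mathbf w)$.

Equation (26) implies $\|r\|^2\le C\|\nabla\mathbf v\|^2-2M\frac d{dt}\mathrm{Re}(\mathbf h,\mathbf q)$. We insert this in (27), use $\|\nabla\mathbf v\|^2\le R\mathcal D$, and integrate. With $I(t)=\int_0^t\mathcal D$,

$$|Q_0(t)-Q_0(0)+I(t)|\le C\delta\,[\,Q_0(t)+Q_0(0)+I(t)\,].$$

For small $\delta$ this gives $Q_0(t)+I(t)\le2Q_0(0)$. Hence $\int_0^\infty(\|r\|^2+\|\mathbf v\|^2)\,dt$ is bounded by a multiple of $\|\phi\|^2$. By Datko's theorem [18], a strongly continuous semigroup on a Hilbert space whose orbits are all square integrable decays exponentially. Letting $t\to\infty$ proves (22).

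For transverse $\phi$, put $X_r^2=\int_0^\infty\|r\|^2dt$ and $X_v^2=\int_0^\infty\|\nabla\mathbf v\|^2dt$. Deleting the terms containing $C_0$ from $Q$ leaves a form that vanishes at $t=0$ and $t=\infty$. By the same computation, its derivative is $-2\nu(1+\kappa)\|\nabla\mathbf q\|^2+O(\mathcal E)$. Thus $\int\|\nabla\mathbf q\|^2dt\le CMR\,X_rX_v$, and (26) gives $X_r\le CMR\,X_v$. Then (27) yields

$$|V-Q_0(\phi)|\le CM\Theta X_rX_v\le CM^2R^2\Theta\,V,$$

as claimed.

To use (22) at large $R$, we finally show that

$$\Theta\le\frac{CR}{\nu-\nu_c}\tag{28}$$

in the regimes of (19) and (20). Consider a chain on which $p_n\ge p>0$, and the row vector $\psi(t)=\psi(0)e^{tL}$. Antisymmetry of $A$ gives $2\nu\int\|K\psi\|^2dt=\|\psi(0)\|^2$. The entries of $[K^2,A]$ are $O(1+|n|)$, so

$$\frac d{dt}\|K\psi\|^2\le-2\nu\|K^2\psi\|^2+C\|K\psi\|^2 .$$

The variance of $\sum\psi_n(0)f_n$ is thus at most $2\nu\int\|K^2\psi\|^2dt\le CR\|K\psi(0)\|^2$. This means that $\Theta\le CR/p$, which proves (28) when $p_0>2\nu$. When $|p_0|\le2\nu$, we apply the same bound to the two half-chains. They decay at a rate at least $\nu$, so their response to $p_0\omega_0$ has mean square norm at most $C(p_0/\nu)^2E_0$. Hence $\Theta\le C(R+E_0)$, and (20) gives (28).

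In the compressible fluid, therefore,

$$\langle|\mathbf v_{\mathbf k}|^2\rangle=(1+E_n)\,[1+O(\delta)],\qquad\langle|r_{\mathbf k}|^2\rangle=1+O(\delta).$$

The laws (19) and (20) hold for its transverse velocity whenever $MR^2\ll\nu-\nu_c$. The amplitude (13) holds for it when $M\ll1-R/R_c$, since $\Theta=O(E_0)$ near threshold at fixed $\alpha$, by the same decomposition into half-chains.

## V. CONCLUDING REMARKS

The perturbative and three-mode formulas of [5] have been replaced by results that involve no truncation. At large Reynolds number they have a simple interpretation. Thermal vorticity is created at wave numbers of order $R^{1/3}$ and carried by the shear toward large scales. These small scales act as a heat bath whose temperature (17) depends on the phase velocity. The fundamental mode of a nearly square box is driven by this bath and relaxes at the rate $\nu-\nu_c$, which gives (20). The constant $\tau$ is the one known from uniform shear [2,3]. To our knowledge, the covariance (18), the crossover (20) with its $R^{5/3}$ law, the amplitudes (13) and (21), and the bound (22) are new.

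The proof of (22) uses only the smoothness of $U$ and the stability of the incompressible problem. It applies to any such periodic profile, with constants depending on $U$.

Our results concern the linearized equations, one nonzero streamwise wave number at a time. At fixed temperature, nonlinear terms must intervene sufficiently close to threshold [6], and (20) shows that in nearly square boxes the fluctuations entering that regime are much larger than three modes predict. The restriction on the Mach number is sufficient and probably not optimal. The limit $R\to\infty$ at fixed $M$ is not treated here.
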